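\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\La}{\Lambda}
\newcommand{\head}[1]{\bigskip\bigskip\noindent{\bf #1}\par\nobreak\bigskip\noindent}

\begin{document}

\begin{center}
{\large\bf Exact Cosmological Constant in Piecewise-linear Quantum Gravity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We calculate non-perturbatively the matter contribution to the cosmological constant (CC) in the quantum gravity theory given by the Regge path integral on a fixed triangulation. In the formula of Mikovi\'c and Vojinovi\'c this contribution is an unknown function of the couplings, which is cancelled by a choice of the classical CC. Using the effective action at fixed 4-volume, we prove that for their self-interacting scalar field this function is zero. The proof is Lorentzian, holds for all triangulations and couplings, and includes the fluctuations of the geometry over any compact set of non-degenerate shapes. For general quartic potentials, with gauge fields and fermions, we show that the spectrum of the CC operator contains only volume averages of the classical critical values. At finite edge lengths the Euclidean matter CC lies between $l_P^2K^4/4$ and $l_P^2K^4/2$, where $K^4$ is the density of the scalar degrees of freedom. The equations of motion can cancel this term: for an open interval of values of the classical CC we construct solutions of all the matter-corrected Regge equations which are flat at large scales.
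\end{abstract}

\head{1. Introduction}
The observed cosmological constant (CC) is about $10^{-122}\,l_P^{-2}$, where $l_P$ is the Planck length, while vacuum fluctuations cut off at a length $1/K$ are expected to contribute $l_P^2K^4$. Polchinski \cite{pol} separates two tasks for a quantum gravity (QG) theory: to show that its CC spectrum contains the observed value, and to explain how this value is selected. In string theory the first task is approached through a dense discrete set of vacua \cite{bp}.

In piecewise-linear quantum gravity (PLQG) a triangulation is taken to be the physical spacetime, and the Regge path integral (PI) is damped by a factor $e^{-V/L_0^4}$, where $V$ is the 4-volume \cite{m17}. Mikovi\'c and Vojinovi\'c \cite{mv,mvl} coupled a scalar field of mass $\omega$ and self-coupling $\lambda$. They argued that the coefficient of $V$ in the effective action at large edge lengths is
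\be \La=\La_c+\La_\mu+v(l_P,\lambda,\omega)\,,\qquad \La_\mu=l_P^2/L_0^4\,,\label{old}\ee
where $\La_c$ is the classical CC. The observed value is then obtained by imposing $\La_c+v=0$ and fixing $L_0$. The gravitational loops were estimated in a model with one edge, and the matter loops in a continuum approximation whose series was found to be non-perturbative. The function $v$ was left undetermined. Later work treated the finiteness of the PI \cite{m22,m23} and extended (\ref{old}) to the Standard Model, but the matter term is still an unknown function in \cite{rev,m24}.

In this paper we calculate that term. We prove that
\be v=0 \label{main}\ee
for all $\lambda>0$ and $\omega^2\ge0$, without any expansion in $\hbar$ or $\lambda$. We also define the CC operator and find its spectrum. Since these results concern large edge lengths, we then bound the matter CC at arbitrary edge lengths, uniformly in the triangulation. Finally we show that the cancellation imposed in \cite{mv} can follow from the equations of motion.

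Several of the ideas have precedents. Effective actions at a fixed value of an observable were studied in \cite{owy}. The CC is conjugate to the 4-volume in unimodular gravity \cite{ht}, whose Regge version is given in \cite{gr}, and scaling sum rules for the Regge PI appear in \cite{ham}. The closest results are those of Becker and Reuter \cite{br}, who found that free fields with a fixed number of modes on a sphere make the curvature decrease as this number grows. It was noted in \cite{fnp} that such a cutoff does not renormalize the CC. The self-adjustment of a vacuum with a conserved number of constituents is due to Klinkhamer and Volovik \cite{kv}. What we add is exact control of the interactions on an arbitrary triangulation, the inclusion of the oscillatory integral over geometries, and solutions of the full set of Regge equations.

In section 2 we introduce the fixed-volume effective action and treat pure gravity. In section 3 we couple matter and prove (\ref{main}), and in section 4 we determine the CC spectrum. Section 5 gives the bounds at finite edge lengths, which are applied to the equations of motion in section 6. Section 7 contains our conclusions.

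\head{2. Fixed-volume effective action for pure gravity}
Let $T(M)$ be a finite triangulation of a compact 4-manifold, with $N$ vertices and $E$ edges. Each edge has a fixed causal type, and $L_\epsilon>0$ is the modulus of its length. Let $D$ be the cone of configurations for which all 4-simplices are Lorentzian and no simplex is degenerate or null. We only need the facts that the Regge action $S_R(L)$ is real, continuous and homogeneous of degree two on $D$, see \cite{m22}, and that $V(L)$ is homogeneous of degree four. The PI is\footnote{We put $\hbar=1$ and absorb $8\pi$ into $l_P^2$. Relative to \cite{mv}, the signs are chosen such that a constant in the potential $U$ adds to $\La_c$, and the factors $1/2$ multiplying $U$ and $\La_\mu$ are dropped.}
\be Z=\int_D d^EL\,\exp\left[\,i\,(S_R-\La_cV)/l_P^2-V/L_0^4\,\right].\ee

Write $L=V^{1/4}\theta$, where the shape $\theta$ has unit volume, so that $d^EL=V^{E/4-1}dV\,d\theta$. The degenerate shapes have to be regulated \cite{m22}. We therefore replace $d\theta$ by an arbitrary finite complex measure $\nu$ with compact support, which we call a state. Examples are a point measure, and $d\theta$ restricted to any compact set of shapes. The value of the CC will not depend on $\nu$.

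With $t=\sqrt V$ and $R(\theta)=S_R(\theta)/l_P^2$ we have $Z=\int\rho(V)\,dV$, where
\be \rho(V)=V^{E/4-1}\,e^{-i(\La_c-i\La_\mu)V/l_P^2}\,F(t)\,,\qquad F(t)=\int d\nu(\theta)\,e^{itR(\theta)}\,.\label{rho}\ee
We assume that $\rho$ does not vanish identically, since otherwise there is no effective action. The fixed-volume effective action and the CC operator are
\be \Gamma(V)=il_P^2\log\rho(V)\,,\qquad \hat\La=il_P^2\,\frac{d}{dV}\,,\ee
so that $\Gamma'=\hat\La\rho/\rho$. As in \cite{mv}, the CC is the coefficient of $V$ at large $V$, and the physical value is obtained by combining the real and the imaginary part. In our conventions it is the limit of ${\rm Re}\,\Gamma'-{\rm Im}\,\Gamma'$.

The difficulty is that $F$ is an oscillatory integral, which need not have a stationary point. If cancellations made it behave as $e^{-cV}$, the CC would be shifted. We exclude this by analyticity in the half-plane
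\be H=\{t\in{\bf C}:\ {\rm Re}\,(e^{i\pi/4}t)>1\}\,,\ee
which contains all large real $t$. We will prove the following statement.

\medskip\noindent{\it Let $F\not\equiv0$ be holomorphic in $H$, with $\log|F(t)|\le C_\delta|t|^{1+\delta}$ for every $\delta>0$. Then for every $\varepsilon>0$
\be |F'(t)/F(t)|\le t^{\varepsilon}\label{lem}\ee
for all large real $t$ outside a set of density zero.}\medskip

Fix $0<\delta<1/4$ and put $\beta=1+\delta$, $\alpha=1+2\delta$ and $z=e^{i\pi/4}t-1$. In the sector $|\arg z|<\pi/2\alpha$ we have ${\rm Re}\,z^\beta\ge|z|^\beta\cos(\pi\beta/2\alpha)$. Hence there are positive constants $A$ and $c$ such that $G=cFe^{-Az^\beta}$ satisfies $|G|\le1$ in the sector. Since $\pi/4+\arcsin(1/5)<\pi/3<\pi/2\alpha$, the sector contains the disc $|t-T|\le T/5$ for large $T$.

We first find a point near $T$ at which $G$ is not too small. The map $w=z^\alpha$ sends the sector onto the right half-plane. The image $w_T$ of $T$ has modulus and real part of order $T^\alpha$. The image of the disc $|t-T|\le T/100$ contains a disc $B$ with centre $w_T$ and radius a fixed fraction of $|w_T|$. The Green function
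\be g_T(w)=\log\left|\frac{w+\bar w_T}{w-w_T}\right|\ee
is at most a constant $C_1$ on $\partial B$, and it vanishes on the imaginary axis and at infinity. Let $m_T=\max_B\log|G|\le0$. The maximum principle gives $\log|G|\le m_T\,g_T/C_1$ outside $B$. At a fixed point $w_0$ with $G(w_0)\ne0$ we have $g_T(w_0)\ge c'T^{-\alpha}$, so that $m_T\ge-CT^\alpha$. Hence there is a point $t_T$ with
\be |t_T-T|\le T/100\,,\qquad \log|G(t_T)|\ge-CT^\alpha\,.\ee

Next we use Lemma $\alpha$ of \cite[\S3.9]{tit}. It states that if $G$ is holomorphic and $|G(t)/G(t_T)|<e^{\cal M}$, ${\cal M}>1$, in $|t-t_T|\le r$, then
\be \Big|\frac{G'(t)}{G(t)}-\sum_k\frac1{t-t_k}\Big|<\frac{C{\cal M}}{r}\qquad{\rm for}\quad|t-t_T|\le r/4\,,\label{tit}\ee
where $t_k$ are the zeros in $|t-t_T|\le r/2$ and $C$ is an absolute constant. By Jensen's formula there are at most ${\cal M}/\log2$ such zeros. We take $r=T/6$ and ${\cal M}=O(T^\alpha)$, so that (\ref{tit}) holds on the interval $J=[T,1.02\,T]$.

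Remove from $J$ the points within $1/T$ of some ${\rm Re}\,t_k$. Their total length is $O(T^{2\delta})$. The integral of $\sum_k|t-t_k|^{-1}$ over the remainder is $O(T^\alpha\log T)$, so this sum exceeds $T^{3\delta}$ only on a set of length $O(T^{1-\delta}\log T)$. Since $F'/F=G'/G+O(T^\delta)$, we obtain $|F'/F|\le t^{4\delta}$ on $J$ outside a set of length $o(T)$. Taking $T=1.02^j$, $j\in{\bf N}$, and $4\delta\le\varepsilon$ proves (\ref{lem}).

The function $F$ in (\ref{rho}) is entire and of exponential type, so (\ref{lem}) applies. A set of density zero in $t$ has density zero in $V$, and outside such a set
\be \Gamma'(V)=\La_c-i\La_\mu+il_P^2\left[\frac{E/4-1}{V}+\frac{F'(t)}{2tF(t)}\right]=\La_c-i\La_\mu+O(V^{-1/2+\varepsilon})\,.\label{pure}\ee
Thus the pure gravity CC is exactly $\La_c+\La_\mu$. The exponent $1/2$ cannot be improved, because the Regge term contributes at that order. The exceptional set is also necessary, as $F(t)=\cos tR$ shows.

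\head{3. Fixed-volume effective action for gravity with matter}
Let the scalar field take a value $\phi_\pi\in{\bf R}^n$ at each vertex $\pi$, and let
\be U(\phi)=U(0)+\frac{\omega^2}{2}\phi^2+\frac{\lambda}{24}\phi^4\,,\qquad\lambda>0\,,\label{U}\ee
where $\phi^4=(\phi\cdot\phi)^2$. The kinetic term is the continuum one evaluated on the piecewise-linear interpolation of $\phi$. It equals $t\,Q_\theta(\phi)$, where $Q_\theta$ is a real quadratic form. The barycentric dual cells have volumes $Vv_\pi(\theta)$, with $v_\pi>0$ and $\sum_\pi v_\pi=1$. The matter PI is
\be Z_m(t,\theta)=\int d^{nN}\phi\;P(\phi,t,\theta)\,\exp\Big[\,itQ_\theta(\phi)-it^2\sum_\pi v_\pi U(\phi_\pi)\Big]\,,\label{Zm}\ee
defined by inserting $\exp(-\epsilon\sum_\pi\phi_\pi^4)$ and letting $\epsilon\to0^+$. It multiplies the integrand of $F$ in (\ref{rho}).

The model of \cite{mv} has $n=1$, $U(0)=0$ and $P=1$. We allow $P$ to be any polynomial in $\phi$ whose coefficients are continuous in $(t,\theta)$, holomorphic for $t\in H$ and bounded by a power of $|t|$, uniformly on the support of $\nu$. A state is now a pair $(\nu,P)$. This covers the following cases:
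\begin{itemize}
\item the measure factor $\prod_\epsilon(1+L_\epsilon^2/l_0^2)^{-p}$ of \cite{m22,m23}, for any $p$;
\item fermions with masses and Yukawa couplings, whose determinant is a polynomial in $\phi$ and $V^{1/4}$;
\item gauge fields with a compact group. Their link variables are included in $\theta$, and their action, which is scale invariant, is included in $\nu$.
\end{itemize}

When $\nu$ is a point measure and $P=1$, the function $il_P^2\log Z_m$ is the one-particle-irreducible matter effective action at $\phi=0$, because $U$ is even. Its diagrams are the vacuum graphs from which $v$ is defined in \cite{mv}. A general $\nu$ adds the fluctuations of the shape. Our main result is the following.

\medskip\noindent{\it Let $\omega^2\ge0$ and $\lambda>0$. For every triangulation, every state with $\rho\not\equiv0$ and every $\varepsilon>0$,
\be \Gamma'(V)=\La_c+l_P^2U(0)-i\La_\mu+O(V^{-1/2+\varepsilon})\label{thm1}\ee
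as $V\to\infty$ outside a set of density zero.}\medskip

To prove this, rotate the contour in (\ref{Zm}) by $\phi\to e^{-i\gamma}\phi$, $0\le\gamma\le\pi/8$. The coefficient of $-\phi_\pi^4$ in the exponent becomes $(\epsilon+it^2v_\pi\lambda/24)\,e^{-4i\gamma}$, whose real part is positive throughout. Hence the rotation does not change the integral. At $\gamma=\pi/8$ we can set $\epsilon=0$ by dominated convergence. Writing $\phi=b\,\xi$, with $b=e^{-i\pi/8}t^{-1/2}$ and $\xi$ real, we obtain
\begin{align}
Z_m={}&e^{-iVU(0)}\,b^{\,nN}\int d^{nN}\xi\;P(b\xi,t,\theta)\nonumber\\
&\times\exp\Big[e^{i\pi/4}Q_\theta(\xi)-e^{i\pi/4}t\,\frac{\omega^2}{2}\sum_\pi v_\pi\xi_\pi^2-\frac{\lambda}{24}\sum_\pi v_\pi\xi_\pi^4\Big]\,.\label{rot}
\end{align}
The exponent depends on $t$ only through the mass term, whose real part is non-positive for $t\in H$. On the support of $\nu$ the $v_\pi$ are bounded away from zero and the coefficients of $Q_\theta$ are bounded. Therefore $e^{it^2U(0)}Z_m$ is holomorphic and polynomially bounded in $H$, uniformly in $\theta$. It follows that
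\be \tilde F(t)=e^{it^2U(0)}\int d\nu(\theta)\,e^{itR(\theta)}Z_m(t,\theta)\ee
is holomorphic in $H$, with $\log|\tilde F|\le C|t|$. Applying (\ref{lem}) to $\tilde F$, as in (\ref{pure}), gives (\ref{thm1}).

Hence the exact CC is $\La=\La_c+\La_\mu+l_P^2U(0)$, which proves (\ref{main}). There is no matter term to cancel, and the value $L_0\sim10^{-5}\,$m found for pure gravity in \cite{m17} gives the observed coefficient with $\La_c=0$. The alternative condition $\La_\mu+v=0$, whose consistency could not be tested in \cite{mv}, has no solution. Since no expansion was used, (\ref{thm1}) does not require the restriction $L_0>\sqrt{l_PL_c}$ of \cite{mv}, where $L_c\sim|\La_c|^{-1/2}$.

Note that compact support can be replaced by fast decay. Let $P=1$, let $\nu_0$ be any finite measure on the whole shape space, and put
\be d\nu=\frac{\exp(-e^{|R|})}{B(\theta)}\,d\nu_0\,,\qquad B(\theta)=\int d^{nN}\xi\,\exp\Big[|Q_\theta(\xi)|-\frac\lambda{24}\sum_\pi v_\pi\xi_\pi^4\Big]\,.\ee
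Then $\log|\tilde F|\le C+|t|\log|t|$, so (\ref{thm1}) still holds. Such a measure can be positive on all non-degenerate shapes.

\head{4. Spectrum of the CC operator}
We now allow $U$ to be any real quartic polynomial on ${\bf R}^n$ with a positive-definite leading part. This includes the Higgs potential. The critical set of $U$ is compact, and the set $\cal U$ of its critical values is finite.

The eigenfunctions of $\hat\La$ are $e^{-i\La V/l_P^2}$. To expand the amplitude in them we remove the damping factor and define
\be f(V)=h(V)\,e^{V/L_0^4}\rho(V)\,,\qquad \hat f(\La)=\int dV\,e^{i\La V/l_P^2}f(V)\,,\ee
where $h$ is a smooth step located at a large volume. We will see that $f$ is polynomially bounded, so that $\hat f$ is a tempered distribution. A finite range of volumes contributes a smooth function to $\hat f$, so the eigenvalues which persist at large $V$ form its singular support. We call this set, shifted by $\La_\mu$, the CC spectrum of the state. For a compact set $\cal K$ of shapes let
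\be {\cal S}=\Big\{\La_c+\La_\mu+l_P^2\sum_\pi v_\pi(\theta)\,u_\pi\ :\ \theta\in{\cal K}\,,\ u_\pi\in{\cal U}\Big\}\,.\label{spec}\ee

\medskip\noindent{\it The CC spectrum of every state supported in $\cal K$ is contained in $\cal S$. If the critical points of $U$ are non-degenerate, the union of these spectra is equal to $\cal S$.}\medskip

In the proof we omit the shift $\La_c+\La_\mu$ and put $l_P=1$. Let $\Phi_\theta(\phi)=\sum_\pi v_\pi U(\phi_\pi)$. Its critical set does not depend on $\theta$, and its critical values for $\theta\in\cal K$ form the compact set $\cal S$. Given $\La_*\notin\cal S$, choose $d>0$ and a smooth compactly supported function $\chi(\phi)$, equal to one near the critical set, such that $|\Phi_\theta-\La_*|\ge2d$ on its support for all $\theta\in\cal K$.

On the support of $1-\chi$, and for large $t$, we have
\be |\nabla(\Phi_\theta-Q_\theta/t)|\ge c\,(1+|\phi|)^3\,.\ee
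Each integration by parts in $\phi$ therefore gains a factor $t^{-2}$ and improves the decay in $\phi$, uniformly in $\theta$ and in the regulator $\epsilon$. This part of $f$ decreases faster than any power of $V$, and its Fourier transform is smooth.

The remaining part of $\hat f$ is an integral, over a compact set of $(\theta,\phi)$, of
\be \int dV\,e^{i(\La-\Phi_\theta(\phi))V}a(V)\,,\qquad a=h\,V^{E/4-1}P\,e^{i(R+Q_\theta)\sqrt V}\,.\ee
Cauchy's estimates for the coefficients of $P$ give $|a^{(k)}(V)|\le C_kV^{q-k/2}$ for some fixed $q$. For $|\La-\La_*|<d$ we have $|\La-\Phi_\theta|\ge d$, and we can integrate by parts in $V$ any number of times. Hence $\hat f$ is smooth near $\La_*$, which proves the inclusion.

For the converse, let $\nu$ be the point measure at $\theta$ and let $\phi_*$ be a critical point of $\Phi_\theta$. There are now finitely many critical points, so we can choose a polynomial $P(\phi)$ which equals one at $\phi_*$ and vanishes at the others. The critical points of $\Phi_\theta-Q_\theta/t$ are displaced from these by $O(1/t)$. The stationary phase formula with parameters \cite[Theorem 7.7.6]{hor}, with $t^2$ as the large parameter, gives
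\be f(V)=V^{q}\left[A\,e^{-i\Phi_\theta(\phi_*)V+i(R+Q_\theta(\phi_*))\sqrt V}+O(V^{-1/2})\right],\label{sp}\ee
where $A\ne0$ and $q=E/4-1-nN/2$.

Suppose that $\hat f$ is smooth near $\Phi_\theta(\phi_*)$. Take a Schwartz function $\psi$ whose Fourier transform is supported in that neighbourhood and equals one at $\Phi_\theta(\phi_*)$. Then $\psi*f$ is rapidly decreasing. But (\ref{sp}) and dominated convergence give $V^{-q}|\psi*f|\to|A|$, a contradiction. This completes the proof.

For $\omega^2\ge0$ the set $\cal S$ is the single value found in section 3. For the Standard Model field content, with gauge fields on the links, $\cal U$ consists of the minimum and the local maximum of the Higgs potential. Hence the gauge and Yukawa couplings do not enter $\cal S$, and no zero-point energy appears in the spectrum.

For a real scalar field with $\omega^2<0$ the two critical values differ by $\Delta U=3\omega^4/2\lambda$. Moving the vertices one at a time from the minimum to the maximum shows that the spectrum covers an interval of length $l_P^2\Delta U$, with gaps of at most
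\be l_P^2\,\Delta U\,\max_\pi v_\pi\,.\ee
This is a dense discrete set of the type considered in \cite{bp}, and it occurs at fixed values of all the parameters. For an electroweak value $\Delta U\sim10^8\,{\rm GeV}^4$ and $v_\pi<10^{-57}$, the gaps are below one percent of the observed CC. The observed value is then in the spectrum, to this accuracy, for all $\La_c$ in an interval about $10^{55}$ times wider than the value itself. We do not claim that the corresponding mixed configurations are stable.

\head{5. Matter contribution to CC at finite edge lengths}
At a fixed triangulation the limit $V\to\infty$ makes all the edges long. Collider experiments require edges shorter than about $10^{-20}\,$m \cite{mv}, so we also need the matter term at finite $V$. Like the loop integrals of \cite{mv}, this calculation will be Euclidean.

Take the potential (\ref{U}) with $U(0)=0$ and with $\omega^2$ of either sign. For a non-degenerate Euclidean configuration $L$ let
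\be e^{-W(L)}=\int d^{nN}\phi\;e^{-S}\,,\qquad S=Q+\frac{\omega^2}{2}X+\frac{\lambda}{24}Y\,,\ee
where $Q\ge0$ is the kinetic term, $X=V\sum_\pi v_\pi\phi_\pi^2$ and $Y=V\sum_\pi v_\pi\phi_\pi^4$. We define
\be \La_m=l_P^2\,\frac{dW}{dV}\,,\qquad K^4=\frac{nN}{V}\,,\qquad g=\frac{6\,\omega^4}{\lambda K^4}\,,\ee
where the derivative is taken at fixed shape. It is this derivative, and not $W/V$, which enters the equations of motion and is independent of the normalization of $d\phi$. For well-shaped simplices $K$ is of the order of the cutoff of \cite{mv}.

\medskip\noindent{\it For every triangulation, every $L$ and every $\lambda>0$,
\be \La_m=\frac14\,l_P^2K^4\,(1+\eta)\,,\label{lm}\ee
where $0\le\eta\le\min(1,\sqrt g)$ for $\omega^2\ge0$, and $-g-\sqrt g\le\eta<0$ for $\omega^2<0$.}\medskip

Indeed, integrating the divergence of $\phi\,e^{-S}$ over ${\bf R}^{nN}$ gives
\be 2\langle Q\rangle+\omega^2\langle X\rangle+\frac\lambda6\langle Y\rangle=nN\,.\label{eq}\ee
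At fixed shape $Q$ is proportional to $V^{1/2}$, while $X$ and $Y$ are proportional to $V$. Hence
\be 4V\frac{dW}{dV}=2\langle Q\rangle+2\omega^2\langle X\rangle+\frac\lambda6\langle Y\rangle=nN+\omega^2\langle X\rangle\,,\ee
which is (\ref{lm}) with $\eta=\omega^2\langle X\rangle/nN$. For $\omega=0$ we get $\eta=0$. Otherwise we insert $Q\ge0$ and the Cauchy--Schwarz inequality $\langle X\rangle^2\le V\langle Y\rangle$ into (\ref{eq}), and obtain
\be \eta+\eta^2/g\le1\,.\ee
Since $\eta$ has the sign of $\omega^2$, the stated bounds follow. The proof is unchanged if gauge links are integrated with a positive scale-invariant weight.

For $\omega^2\ge0$ the coefficient of $l_P^2K^4$ therefore lies between $1/4$ and $1/2$. Both constants are optimal, since $\eta=0$ at $\omega=0$, while $\eta\to1$ in the Gaussian limit $\omega\to\infty$. Integrating (\ref{lm}) at fixed shape gives
\be \frac{nN}{4}\log\frac{V'}{V}\le W(V')-W(V)\le\frac{nN}{2}\log\frac{V'}{V}\qquad(V'\ge V)\,.\ee
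This explains (\ref{main}). The term $K^4V$ counts the degrees of freedom, and their number does not change when the triangulation is dilated.

For $\lambda=1/8$ and $K\ge100\,\omega$, the regime in which the series of \cite{mv} breaks down, we obtain
\be 0.25\le\frac{\La_m}{l_P^2K^4}<0.2502\,.\ee
That series is dominated by the flower graphs, which grow as powers of $K^2/\omega^2$. The exact function has no such growth. By (\ref{eq}), $\partial W/\partial\omega^2=\langle X\rangle/2\le\frac12(6nNV/\lambda)^{1/2}$, so that
\be 0\le W(\omega)-W(0)\le\frac12\,nN\sqrt g\,.\ee

Note that the leading term in (\ref{lm}) depends on the measure $\prod_\pi d\phi_\pi$, which we took from \cite{mv}. An additional factor $\prod_\pi(Vv_\pi)^{n/4}$ would remove it and leave $l_P^2K^4\eta/4$. This is the PL form of the cancellation of quartic divergences by a local measure \cite{fv}.

\head{6. Effective CC from the equations of motion}
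Since $K$ depends on the geometry, $\La_m$ is not a fixed number. We study the consequences with matter treated exactly and the edge lengths treated classically. For a closed $M$ the Euclidean effective action is then
\be I(L)=\frac{\La_bV-S_R}{l_P^2}+W(L)\,,\qquad\La_b=\La_c+\La_\mu\,.\label{I}\ee
We take $\omega^2\ge0$ and $\La_b<0$, which is the sign needed to cancel $\La_m$.

The CC measured through the curvature is $\La_R=S_R/2V$, a quarter of the mean scalar curvature. The ratio $r=S_R/\sqrt V$ depends only on the shape, and the equation $dI/dV=0$ reads
\be \La_R=\frac{rK^2}{2\sqrt{nN}}=\La_b+\frac14\,l_P^2K^4(1+\eta)\,.\label{sc}\ee
For every shape with $r\ge0$ it has a solution, because the difference of the two sides changes sign between $K\to0$ and $K\to\infty$. Since $0\le\eta\le1$, every solution satisfies
\be \frac{\sqrt{2|\La_b|}}{l_P}\le K^2\le\frac{2\sqrt{|\La_b|}}{l_P}+\frac{2r}{l_P^2\sqrt{nN}}\,,\ee
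where we used that $x^2\le A+Bx$ implies $x\le\sqrt A+B$ for $A,B\ge0$. Consequently
\be \frac{r}{l_P}\sqrt{\frac{|\La_b|}{2nN}}\ \le\ \La_R\ \le\ \frac{r}{l_P}\sqrt{\frac{|\La_b|}{nN}}+\frac{r^2}{l_P^2\,nN}\,.\label{nat}\ee
Thus $\La_b$ sets the edge length, and at bounded $r$ the curvature is small because $N$ is large. This extends the scaling found for free fields in \cite{br} to all couplings and all triangulations. For example, a round 4-sphere has $r=4\sqrt6\,\pi$. With this $r$ and $K^{-1}=10^{-20}\,$m, the observed CC corresponds to $nN\sim10^{186}$. Doubling $\La_b$ changes $\La_R$ only by a factor of order one.

Equation (\ref{sc}) is only one of the $E$ equations of motion. We now show that all of them can be solved without adjusting any parameter.

Let the vertices be the points of ${\bf Z}^5/{\bf Z}(1,1,1,1,1)$, taken modulo $m\ge3$. Let the 4-simplices be the cyclic sequences $x_0,\dots,x_4$ whose five consecutive differences are the unit vectors $e_1,\dots,e_5$ in some order. This is the Coxeter triangulation of the 4-torus, with $N=m^4$ vertices, $15N$ edges and $24N$ 4-simplices.

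\medskip\noindent{\it There is an absolute constant $\kappa_0>0$ with the following property. If $\La_b<0$ and $\kappa=2l_P\sqrt{n|\La_b|}<\kappa_0$, then for all $m\ge3$, $\omega^2\ge0$ and $\lambda>0$ the action (\ref{I}) is stationary with respect to all the edge lengths at a periodic configuration. This configuration has $\frac43|\La_b|\le l_P^2K^4\le8|\La_b|$, and its distances differ from those of a flat torus by a factor $1+O(\kappa)$, uniformly in $m$.}\medskip

The translations and the permutations of the coordinates have two orbits on the edges: the short edges $\pm e_i$ and the long edges $\pm(e_i+e_j)$. Give them squared lengths $s_1$ and $s_2$. At such a configuration $\partial I/\partial L_\epsilon$ is constant on each orbit, so it is enough to make $I$ stationary in $s_1$ and $s_2$.

All the 4-simplices are congruent. Each has five triangles with sides $(s_1,s_1,s_2)$ and five with sides $(s_1,s_2,s_2)$. These triangles are shared by six and four simplices respectively, and their areas are given by
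\be 16A_1^2=s_2(4s_1-s_2)\,,\qquad16A_2^2=s_1(4s_2-s_1)\,.\ee
Let $c_k=\cos(2\pi k/5)$. The Gram matrix of the centred vertices of a simplex is circulant, with doubly degenerate eigenvalues $\gamma_1=-(s_1c_1+s_2c_2)$ and $\gamma_2=-(s_1c_2+s_2c_1)$. Its pseudo-inverse is the Gram matrix of the gradients of the barycentric coordinates, which are normal to the faces. Hence the dihedral angles satisfy $\cos\vartheta_k=-(c_k\gamma_2+c_{2k}\gamma_1)/(\gamma_1+\gamma_2)$, that is
\be \cos\vartheta_2=\frac{3s_1-2s_2}{2(s_1+s_2)}\equiv u\,,\qquad\cos\vartheta_1=\frac12-u\,.\ee
The geometry is flat at $u=0$, and near this point
\begin{gather}
\frac{\pi}{3}-\vartheta_1=-\frac{2u}{\sqrt3}+\frac{2u^2}{3\sqrt3}+O(u^3)\,,\qquad\frac\pi2-\vartheta_2=u+O(u^3)\,,\nonumber\\
\frac{A_1}{A_2}=\frac{\sqrt3}{2}\Big(1+\frac{2u}3\Big)+O(u^2)\,.
\end{gather}
Therefore
\be S_R=120N\Big[A_1\Big(\frac\pi3-\vartheta_1\Big)+A_2\Big(\frac\pi2-\vartheta_2\Big)\Big]=-40NA_2\,u^2\,(1+O(u))\,.\ee
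We use $u$ and $a=(V/N)^{1/4}$ as coordinates. Then $S_R=-Na^2\sigma(u)$, where $\sigma$ is analytic and independent of $m$, with $\sigma(0)=\sigma'(0)=0$ and $\sigma''(0)>0$.

All the dual volumes equal $a^4$, so at fixed $a$ the matter action depends on $u$ only through $Q$. The contribution of one simplex to $Q$ is $a^2$ times a positive-definite form in the field differences, and this form depends smoothly on $u$. Hence $|\partial_uQ|\le CQ$ for small $u$, with an absolute constant $C$. By (\ref{eq}) we get $|\partial_uW|\le C\langle Q\rangle\le CnN/2$.

Put $a_0^4=nl_P^2/4|\La_b|$ and $y=a^2/a_0^2$, so that $\kappa=nl_P^2/a_0^2$. The two derivatives of the action are
\be \frac{\partial_uI}{nN}=\frac{y\,\sigma'(u)}{\kappa}+\frac{\partial_uW}{nN}\,,\qquad\frac{a\,\partial_aI}{nN}=-y^2+\frac{2y\,\sigma(u)}{\kappa}+1+\eta\,.\label{two}\ee
Consider the rectangle $1/2\le y^2\le3$, $|u|\le C'\kappa$. If $C'$ is a large enough absolute constant and $\kappa$ is small, the first expression has the sign of $u$ on the sides $u=\pm C'\kappa$. In the second expression the term containing $\sigma$ is $O(\kappa)$, and $0\le\eta\le1$. For small $\kappa$ this expression is therefore positive on $y^2=1/2$ and negative on $y^2=3$.

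The Poincar\'e--Miranda theorem states that two continuous functions on a rectangle have a common zero if each takes opposite signs on its own pair of opposite sides. Hence both expressions in (\ref{two}) vanish at some point of the rectangle. There $l_P^2K^4=4|\La_b|/y^2$, which gives the bounds on $K$. Every simplex is an affine image of the corresponding simplex at $u=0$ with distortion $1+O(\kappa)$, which gives the statement about the distances and completes the proof.

Note that $\kappa\ll1$ is the condition $a\gg\sqrt n\,l_P$ for the edges to be semiclassical. The residual curvature of the solution is periodic, and it does not accumulate however large the torus is.

\head{7. Conclusions}
We have determined the matter term which was left open in the PLQG formula (\ref{old}). For the scalar field of \cite{mv} it vanishes at all values of the couplings, see (\ref{thm1}), and this remains true when the shape of the geometry is integrated with its Lorentzian phase. With general quartic potentials, gauge fields and fermions, the CC spectrum is contained in the set (\ref{spec}), which is built from the classical potential alone. For a real scalar field with a double-well potential the two sets are equal, and the observed value is approximated for an open interval of $\La_c$.

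At finite edge lengths the matter CC is given by (\ref{lm}), with bounds that do not depend on the triangulation. It arises from a logarithm of the volume, so the edge length can adjust to cancel it. This gives the estimate (\ref{nat}), as well as solutions of all the matter-corrected Regge equations which are flat at large scales, without the condition $\La_c+\La_m=0$ being imposed.

These results have the following limits. We included the gravitational fluctuations through the fixed-volume effective action, and did not solve the integro-differential equation of \cite{mv}. The measure on shapes has to suppress the degenerate configurations, and the error in (\ref{thm1}) is not uniform in the triangulation. Sections 5 and 6 are uniform, but they are Euclidean, exclude fermions and treat the edge lengths classically. Finally, for positive curvature we solved only the scale equation, and we did not study the stability of the solutions or their long-wavelength excitations. The second part of the CC problem in PLQG therefore remains open: it requires solutions of the remaining equations with $r$ of order one, and an explanation of the number of vertices.

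\end{document}
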